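\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The blow-up in the $A_1$ conjecture]{The exact size of the blow-up in the $A_1$ conjecture: asymptotics of the weak norms of weighted singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to an error $O(Q)$, the largest weak type $(1,1)$ norm over weights with $[w]_{A_1}\le Q$. It is $Q\log Q+Q\log\log Q$ for the Hilbert transform and $\frac4{8-e}\,Q\log Q$ for the dyadic martingale transform. We also show that the order $Q\log Q$ is attained by every nonzero smooth homogeneous singular integral.
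\end{abstract}

\maketitle

\section{Introduction}

The examples of Reguera \cite{R} and Reguera--Thiele \cite{RT} refuted the Muckenhoupt--Wheeden conjecture, but not its one-weight consequence, the $A_1$ conjecture. The latter predicted that
$$
\cN_T(Q):=\sup\big\{\|T\|_{L^1(w)\to L^{1,\infty}(w)}:\ [w]_{A_1}\le Q\big\}
$$
is $O(Q)$. Here $[w]_{A_1}=\|Mw/w\|_\infty$, $M$ is the uncentered maximal operator, and $\|g\|_{L^{1,\infty}(w)}=\sup_s s\,w\{|g|>s\}$. Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV} showed that for the martingale transform and the Hilbert transform the growth is at least $Q\log^pQ$ for every $p<1/5$. In \cite{NRVV2} they reached $p=1/3$. From above one has
\begin{equation}\label{LOP}
\cN_T(Q)\le C_T\,Q\log(e+Q).
\end{equation}
This is due to Lerner, Ombrosi and P\'erez \cite{LOP} for Calder\'on--Zygmund operators. It holds uniformly for martingale transforms and dyadic weights, by the sparse domination in \cite{L} and the sparse estimate in \cite{DLR}. Lerner, Nazarov and Ombrosi \cite{LNO} proved that \eqref{LOP} is sharp up to a constant factor for the Hilbert transform. Ivanisvili and Volberg \cite{IV} did the same for martingale transforms; explicit examples are in \cite{O1}.

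In this paper the unknown factor is removed. Let
$$
Hf(x)=\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy,
$$
with no $1/\pi$, as in \cite{LNO}. Let $\cN_{dyad}(Q)$ be defined as above, the supremum being taken over dyadic $A_1$ weights on $I_0=[0,1)$ and over all martingale transforms $\sum_{J\subseteq I_0}\eps_J(f,h_J)h_J$, $-1\le\eps_J\le1$, where $h_J$ are the Haar functions. We prove that, as $Q\to\infty$,
\begin{align}
\cN_H(Q)&=Q\log Q+Q\log\log Q+O(Q),\label{mainH}\\
\cN_{dyad}(Q)&=\frac4{8-e}\,Q\log Q+O(Q).\label{mainD}
\end{align}
Both formulas hold for real and for complex functions. They identify the whole excess over the conjectured linear growth, so they sharpen the known estimates from below and from above. They also show that the dyadic model misses a term which the Hilbert transform has. Finally, we prove that $\cN_T(Q)\asymp Q\log Q$ for \emph{every} nonzero homogeneous singular integral in $\R^d$ with $C^1$ kernel, for example for the Riesz and Beurling transforms. We do not find the leading constant for these operators, nor the coefficient of $Q$ in \eqref{mainH}, \eqref{mainD}.

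Several ideas are borrowed. The Bellman function method goes back to Burkholder \cite{Bu} and was brought to this problem in \cite{NRVV}. Adding weak $L^1$ functions by truncating them on both sides comes from \cite{SNW}, and the use of an exponent $1+c/\log Q$ from \cite{LOP}. Os\c ekowski obtains weak type counterexamples by independent repetition of one block, see \cite{O1,O2}. Separated frequencies were used by Bourgain \cite{Bo}, and they underlie the remodeling in \cite{NRVV}.

We proceed as follows. Section \ref{one} treats a simpler problem, in which $Mw$ is almost constant on the support of the function. Section \ref{above} derives both estimates from above. Section \ref{mart} gives the estimate from below for the martingale transform, and Section \ref{remod} does so for singular integrals.

\section{Weak type on one level of the maximal function}\label{one}

In this section and the next we treat two cases together.
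\begin{itemize}
\item[(H)] $T=H$ on $\R$. We put $\ga=1$, $\Delta=1/t$.
\item[(D)] $T$ is a martingale transform, $M$ and all intervals are dyadic, and the underlying space is $[0,\infty)$. We put $\ga=4/(8-e)=0.757\ldots$, $\Delta=1/3$.
\end{itemize}
Here $t$ is a large integer to be chosen later. By approximation we may assume that only finitely many $\eps_J$ are nonzero, and that the functions $f,h$ below are bounded and have bounded support. The constants $C$ are absolute. We write
$$
\|h\|_*=\int|h|\,Mw .
$$
We use freely the unweighted weak type $(1,1)$ of $T$ and the Fefferman--Stein inequality $w\{Mh>s\}\le C\|h\|_*/s$ from \cite{FS}.

\subsection{A rough estimate}

\begin{lm}\label{rough}
Let $v\ge0$ be locally integrable, let $h$ vanish outside $F=\{Mv\le m\}$, and let $s>0$, $0<\eta\le1/2$. There are sets $A\supseteq\{|Th|>s\}$, $P$ and $\widetilde P$ such that
\begin{gather}
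v(A)\le Cm\|h\|_1/s,\label{weak}\\
v(\widetilde P)\le \frac{Cm\|h\|_1}{\eta s},\qquad M(v\1_A)\le2\eta m\ \text{ off }P,\qquad M(v\1_{\widetilde P^c})\le2m\ \text{ on }P.\label{halo}
\end{gather}
\end{lm}

\begin{proof}
In both cases we will have $|A|\le C\|h\|_1/s$ and $P=\{M\1_A>\eta\}$, so that $|P|\le2|A|/\eta$. Note that $v\le m$ a.e.\ on $F$.

(D) Take $A=\{|Th|>s\}$ and $\widetilde P=P$. Each of these sets contains or misses every maximal interval of $F^c$, since $h=0$ there. Any set $E$ with this property has $v(E)\le2m|E|$. This bounds $v(A)$ and $v(\widetilde P)$. An interval inside $F^c$ contributes nothing to the two maximal functions at the points in question. Any other interval $J$ satisfies $v(A\cap J)\le2m|A\cap J|$ and $v(J)\le m|J|$. This gives \eqref{halo}.

(H) If $h\ge0$, then $Hh$ decreases on each component of $F^c$ and tends to $0$ at infinity. So each component of $\{\pm Hh>s\}\setminus F$ has an endpoint in $F$, whence
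\begin{equation}\label{compare}
v\{\pm Hh>s\}\le m\,|\{\pm Hh>s\}|.
\end{equation}
In general write $h=\sum_{k=1}^4i^kh_k$ with $0\le h_k\le|h|$, and put $A=\bigcup_k\{|Hh_k|>s/4\}$. The components of the open set $A\setminus F$ again have an endpoint in $F$, so $v(A)\le m|A|$.

Let $J$ be an interval with an endpoint outside $P$. Let $J'$ be the component of $A\setminus F$ containing the other endpoint, or the empty set if there is none. Then $|J'|\le\eta|J\cup J'|$, so $|J'|\le|J|$, and
$$
v(A\cap J)\le m|A\cap(J\cup J')|\le2\eta m|J|.
$$
Next, every component $J$ of $P$ meets $A$, and $P\supseteq A\setminus F$, so $\overline J$ meets $F$. Let $\widetilde P$ be the union of the intervals $3J$. Then $v(\widetilde P)\le3m|P|$. If an interval $J_1$ meets $J$ and leaves $3J$, then $v(J_1)\le m|J_1\cup J|\le2m|J_1|$.
\end{proof}

\subsection{The precise estimate}

\begin{thm}\label{precise}
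Let $h$ be real, of constant sign, and zero outside $\{m<Mw\le e^\Delta m\}$. Then for every $b>0$
$$
\int_{e^{-t}b}^{b}w\{Th>s\}\,ds\le(\ga t+C)\|h\|_* .
$$
\end{thm}

\begin{proof}[Proof in case {\rm(H)}]
By reflection we may assume $h\ge0$. Put $a=e^{-t}b$. The function
$$
u_s(z)=\frac1\pi\arg\Big(s+\int\frac{h(y)}{y-z}\,dy\Big)
$$
is harmonic in the upper half-plane, with values in $[0,1]$. Hence $\int_\R u_s=\lim_{y\to\infty}\pi y\,u_s(iy)=\|h\|_1/s$. Its boundary value is $\frac1\pi\arg(s-X+i\pi h(x))$, where $X=Hh(x)$. This expression increases in $X$, and by symmetry its integral over $a<s<2X-a$ equals $X-a$ when $X>a$. Therefore $(\min(X,b)-a)_+\le\int_a^{2b}u_s(x)\,ds$. Integration in $x$ gives
$$
\int_a^b|\{Hh>s\}|\,ds\le(t+\log2)\|h\|_1 .
$$
It remains to use \eqref{compare} with $e^{1/t}m$ in place of $m$.
\end{proof}

\subsection{A Bellman function for the martingale transform}
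Let $\psi(s)=se^{-s/\ga}$ on $[0,\ga]$, and extend it to $[0,2\ga]$ by $\psi(2\ga-s)=\psi(s)$. Then $\psi\in C^2$ and $\ga^2\psi''+2\ga|\psi'|+\psi=0$. Consequently
\begin{equation}\label{conc}
\psi(s)e^{\eps s/\ga}\ \text{ is concave on $[0,2\ga]$ whenever }|\eps|\le1 .
\end{equation}
The concave function $\chi(s)=\psi(s)e^{-s/\ga}$ has maximum $\chi(\ga/2)=\ga/(2e)$. Our $\ga$ is chosen so that $\chi(1)=(2\ga-1)e^{-2}$ is exactly half of this. For $s'\le s\le1$ we have $\chi(s)\ge\min(\chi(s'),\chi(1))$, and so
\begin{equation}\label{jump}
\chi(s')\le2\chi(s),\qquad0\le s'\le s\le1 .
\end{equation}
Since $2\ga>3/2$, we can fix $k>0$ with $s^{-k}\psi(1)\le\psi(s)$ on $[1,3/2]$. For $m\ge1$ and $0\le x\le m$ put
$$
B(x,y,m)=m^{-k}\,\psi\Big(\frac xm\Big)\cosh\frac y{\ga m}\ \text{ if }m\le\tfrac32,\qquad B(x,y,m)=0\ \text{ if }m>\tfrac32 .
$$

\begin{lm}\label{exp}
Let $\nu\ge0$ be supported on $I_0$, and let $\widetilde m=\max(1,M\nu)$. For $\tau\ge4$,
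$$
|\{|T\nu|>\tau\widetilde m,\ \widetilde m\le3/2\}|\le Ce^{-\tau/\ga}\|\nu\|_1 .
$$
\end{lm}

\begin{proof}
Let $X_n,Y_n$ be the dyadic martingales of $\nu,T\nu$ on $I_0$, and let $m_n=\max(1,X_0,\dots,X_n)$. We claim that $B(X_n,Y_n,m_n)$ is a supermartingale. Consider a step from $(x,y)$ to $(x\pm d,y\pm\eps d)$, where $0\le d\le x\le m\le3/2$. If $x+d\le3/2$, then by the choice of $k$ the two new values of $B$ are at most
$$
m^{-k}\,\psi\Big(\frac{x\pm d}m\Big)\cosh\frac{y\pm\eps d}{\ga m},
$$
and \eqref{conc} applies. If $x+d>3/2$, then one new value is $0$. The other is at most $2B(x,y,m)$, by \eqref{jump} and $\cosh(u+u')\le e^{|u'|}\cosh u$. This proves the claim.

Let $\sigma$ be the first $n$ with $|Y_n|>\tau m_n-3$. On the set to be estimated we have $\sigma<\infty$, $m_\sigma\le3/2$ and $|Y_\sigma|\le\tau m_\sigma-3/2$, so $|T\nu-Y_\sigma|>1$. By the unweighted weak type, the conditional probability of the last inequality is at most $CX_\sigma$. Since $\psi(s)\ge s/C$ on $[0,1]$, we have $X_\sigma\le Ce^{-\tau/\ga}B(X_\sigma,Y_\sigma,m_\sigma)$ when $m_\sigma\le3/2$. Finally, the initial value of $B$ is at most $X_0=\|\nu\|_1$.
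\end{proof}

\begin{proof}[Proof of Theorem \ref{precise} in case {\rm(D)}]
Normalize $m=1$. Put $a=e^{-t}b$, $\Omega=\{Mh>b\}$ and $\nu=w\1_{\{Th>a\}\setminus\Omega}$. The integral in the theorem is at most
$$
b\,w(\Omega)+\int h\,T\nu-a\|\nu\|_1,
$$
and the first term is at most $C\|h\|_*$. Let $\Theta=(|T\nu|-\tau\widetilde m)_+\1_{\{\widetilde m\le3/2\}}$. Where $h\ne0$ we have $\widetilde m\le Mw\le3/2$, so $\int h\,T\nu\le\tau\|h\|_*+\int|h|\Theta$. The function $\Theta$ is constant on each maximal interval of $\Omega$, because $\nu=0$ there. Hence, by Lemma \ref{exp},
$$
\int|h|\Theta\le2b\int\Theta\le Cbe^{-\tau/\ga}\|\nu\|_1 .
$$
For $\tau=\ga t+C$ with $C$ large this is at most $a\|\nu\|_1$.
\end{proof}

\section{The estimate from above for $A_1$ weights}\label{above}

Let $[w]_{A_1}\le Q$, with $Q$ large. Let $t\ge2$ be the least integer such that $\Delta e^t\ge100Q$. Thus
\begin{equation}\label{t}
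t=\log Q+\log\log Q+O(1)\ \text{ in (H)},\qquad t=\log Q+O(1)\ \text{ in (D)}.
\end{equation}
Put
$$
L=t^4,\qquad K=Q^3,\qquad\theta=\frac L{12Q}.
$$
We may assume that $w$ is bounded and tends to $0$ at infinity. Indeed, the condition $Mw\le Qw$ is preserved under taking the minimum of two weights. In (H) we use $\min(w,k(1+|x|)^{-1/2})$ and let $k\to\infty$. In (D) we use $\min(w,k)$, and extend the resulting weight by $\frac12(\frac34)^jw(I_0)$ on $[2^j,2^{j+1})$, $j\ge0$.

\subsection{Blocks}
By the intervals of level $\la$ we mean the components of $\{Mw>\la\}$ in (H), and its maximal dyadic intervals in (D). They satisfy
\begin{equation}\label{av}
\la|I|/2\le w(I)\le2\la|I| .
\end{equation}
(In (H), the endpoints lie in $\{Mw\le\la\}$, and compact parts of $I$ are covered, with overlap at most $2$, by subintervals with average greater than $\la$.)

Let $\la_i=\la_0e^{iL}$, $i\in\mathbb Z$. From now on $I$ denotes an interval of one of the levels $\la_i$. Its children are the intervals of level $\la_{i+1}$ inside it, and $F_I$ is what remains of $I$ when they are removed. Let $f_I$ be the restriction of $f$ to $I\cap\{K\la_i<Mw\le\la_{i+1}/K\}$, and let $f_0=f-\sum f_I$. By averaging over $\log\la_0$ we can choose $\la_0$ so that
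\begin{equation}\label{f0}
\|f_0\|_{L^1(w)}\le Ct^{-3}\|f\|_{L^1(w)} .
\end{equation}
After moving a further small part of $f$ into $f_0$, only finitely many $f_I$ are nonzero, and each is compactly supported in $I$. Put $c_I=\|f_I\|_*$. Then $\sum c_I\le Q\|f\|_{L^1(w)}$.

We now subtract a small correction from $f_I$ to localize its transform. In (D) let $g_I=\1_I|I|^{-1}\int f_I$. In (H) let
$$
g_I(y)=\frac1\pi\int\frac{d(x)f_I(x)}{(y-x)^2+d(x)^2}\,dx,\qquad d(x)=\operatorname{dist}(x,I^c).
$$
Put $U_I=T(f_I-g_I)$ and $e_I=C_1K^{-1}Mf_I$, with $C_1$ a large absolute constant. Then
\begin{gather}
\|g_I\|_{L^1(w)}+\int_{I^c}|U_I|\,w\le C\la_i\|f_I\|_1\le Cc_I/K,\label{tail}\\
|U_I(y)-U_I(y')|\le e_I(y)\quad\text{if $y,y'$ lie in the same child of }I.\label{osc}
\end{gather}
In (D) this is clear, as $U_I$ vanishes off $I$ and is constant on the children. In (H), away from the support of $f_I$, the function $U_I$ is the integral of $f_I(x)$ against the kernel
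$$
\frac1u-\frac u{u^2+d^2},\qquad u=y-x,\quad d=d(x).
$$
For $y\notin I$ its modulus is at most $d/(u^2+d^2)$. The integral of the latter against $w(y)\,dy$ is at most $C\la_i$, since $Mw\le\la_i$ at a point at distance $d$ from $x$. This gives \eqref{tail}. If $J$ is a child and $f_I(x)\ne0$, then
$$
\la_{i+1}|J|/2\le w(J)\le K^{-1}\la_{i+1}\big(|J|+\operatorname{dist}(x,J)\big),
$$
so $\operatorname{dist}(x,J)\ge K|J|/3$. The derivative of the kernel in $u$ is bounded by $2/u^2$, and \eqref{osc} follows.

From \eqref{tail}, \eqref{LOP} and the Fefferman--Stein inequality we also get
\begin{equation}\label{small}
w\{|Tg_I|+e_I>s\}\le\frac{c_I}{Qs}.
\end{equation}

\subsection{The main inequality}
Fix $I$, a number $0<r<1$ and a complex number $\zeta$ with $|\zeta|=1$. Put
$$
q(s)=\min(s,s^2/r),\qquad R=r+(\re\zeta U_I)_++q(|U_I|)+2e_I .
$$
One should think of $r$ as a bound for the contribution of the earlier blocks, and of $R$ as the bound after the block $I$ has been added.

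\begin{thm}\label{MI}
There is an absolute $p_0>0$ such that $V(s)=\min(s,1)^p$, $p=1+p_0/t$, satisfies
$$
\int_IV(R)\,w\le(1+\theta)V(r)\,w(I)+(\ga t+C)\,c_I .
$$
\end{thm}

\begin{proof}
Multiplying $f_I$ by $\zeta$, we assume $\zeta=1$. Let $m_\ell=\la_ie^\ell$, $1\le\ell\le L$, and let $f_\ell$ be the restriction of $f_I$ to $\{m_\ell/e<Mw\le m_\ell\}$. Put $\eta=L^{-2}$, and let $\kappa$ be a large absolute integer.

\smallskip\noindent{\bf Splitting of $f_\ell$.}
We define $f_\ell=f'_\ell+f''_\ell$ by induction on $\ell$. Let $f'_\ell$ be the restriction of $f_\ell$ to $\bigcup_{j\le\ell-\kappa}P_j$. Then let $A_\ell,P_\ell,\widetilde P_\ell$ be the sets of Lemma \ref{rough} for $v=w$, $h=f''_\ell$, $m=m_\ell$, $s=\eta r$. Write
$$
O_\ell=\bigcup_{j\le\ell-\kappa}A_j,\qquad\widetilde P=\bigcup_j\widetilde P_j,\qquad c'=\sum\|f'_\ell\|_*,\qquad c''=\sum\|f''_\ell\|_* .
$$
Then $c'+c''=c_I$ and $w(\widetilde P)\le CL^4c_I/r$. By \eqref{halo}, $M(w\1_{O_\ell})\le2\eta m_\ell$ where $f''_\ell\ne0$, and $M(w\1_{\widetilde P^c})\le2e^{-\kappa}m_\ell$ where $f'_\ell\ne0$. Apply \eqref{weak} to these two weights. For $\kappa$ large enough we obtain
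\begin{equation}\label{gain}
w\big(O_\ell\cap\{|Tf''_\ell|>s\}\big)\le\frac{C\eta\|f''_\ell\|_*}s,\qquad
w\{3|Tf'_\ell|>s\}\le\frac{\|f'_\ell\|_*}{2s}+\frac{CL^4c_I}r .
\end{equation}

\smallskip\noindent{\bf Splitting of $R-r$.}
At a given point consider the first $j$ for which the point lies in $A_j$, and separate the indices $\ell<j$, $j\le\ell<j+\kappa$ and $\ell\ge j+\kappa$. This gives
$$
\sum_\ell|Tf''_\ell|\le Z_1+Z_2+\sum_\ell|Tf''_\ell|\1_{O_\ell},\qquad
Z_1=\kappa\max_\ell|Tf''_\ell|,\quad Z_2=\sum_\ell\min(|Tf''_\ell|,\eta r).
$$
The function $q$ is increasing and $2$-Lipschitz. Since $Z_2\le r/L$, we have $q(Z_1+Z_2)\le q(2Z_1)+4Z_2/L$. Split $\re\sum f''_\ell$, according to its sign and the size of $Mw$, into $2L/\Delta$ functions $h_j$ as in Theorem \ref{precise}. Then $R-r$ is at most the sum of the following functions:
\begin{itemize}
\item[(a)] $(Th_j)_+$;
\item[(b)] $3|Tf'_\ell|$;
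\item[(c)] $q(2Z_1)$;
\item[(d)] $2|Tf''_\ell|\1_{O_\ell}$, \ $4|Tf''_\ell|/L$, \ and $3(|Tg_I|+e_I)$.
\end{itemize}
Call them $d_j$. There are at most $N=4L/\Delta\le4t^5$ of them. Let $n(s)=\sum_jw(I\cap\{d_j>s\})$. By \eqref{weak} and \eqref{small}, with an absolute $C_2$,
\begin{equation}\label{n1}
n(s)\le\min\big(Nw(I),\,C_2c_I/s\big).
\end{equation}
We claim that
\begin{equation}\label{n2}
\int_{e^{-t}r}^rn(s)\,ds\le(\ga t+C)\,c_I .
\end{equation}
Group (a) contributes at most $(\ga t+C)c''$, by Theorem \ref{precise}. For group (b) use \eqref{gain} when $s<L^{-5}r$, and \eqref{weak} otherwise. Its contribution is at most $(t/2+C\log t)c'+Cc_I\le\ga tc'+Cc_I$. For (c) we have $w\{q(2Z_1)>s\}\le w\{2Z_1>\sqrt{rs}\}\le Cc_I/\sqrt{rs}$, which contributes $Cc_I$. Group (d) contributes at most $Ctc_I/L$, by \eqref{gain}, \eqref{weak} and \eqref{small}. This proves \eqref{n2}.

\smallskip\noindent{\bf Summation.}
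Differentiate $V(r+\sum_j\min(d_j,s))$ in $s$. The derivative vanishes for $s>1$, and we get
$$
\int_I\big(V(R)-V(r)\big)w\le\int_0^1p\,(r+Ns)^{p-1}n(s)\,ds .
$$
Take $p_0=2C_2/\ga$, and put $\alpha=r^{p-1}\le1$. The factor $p(r+Ns)^{p-1}$ is at most
$$
\alpha\Big(1+\frac Ct\Big)\ \text{ on }(0,L^{-5}r),\qquad
\alpha\Big(1+\frac{C\log t}t\Big)\ \text{ on }(L^{-5}r,r),\qquad
2s^{p-1}\ \text{ on }(r,1).
$$
By \eqref{n1}, the integral over $(0,e^{-t}r)$ is at most $2Ne^{-t}V(r)w(I)\le\theta V(r)w(I)$. By \eqref{n2} and \eqref{n1}, the integral over $(e^{-t}r,r)$ is at most $\alpha(\ga t+C+Ct^{-1}\log^2t)c_I$. The integral over $(r,1)$ is at most $2C_2c_I(1-\alpha)/(p-1)=(1-\alpha)\ga t\,c_I$. Adding the three bounds finishes the proof.
\end{proof}

\subsection{The mass left behind}
The loss $\theta$ is compensated by the mass which an $A_1$ weight must leave on $F_I$.

\begin{lm}\label{left}
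If $c_I\le\theta w(I)$, then $w(F_I\cap\{R\le1+1/t\})\ge\theta w(I)$.
\end{lm}

\begin{proof}
Let $v=(Mw+Lw)\1_{F_I}$, so that $v\le2Qw$. By \eqref{av},
$$
\int_{F_I}Mw\ge\int_{\la_i}^{\la_{i+1}}|I\cap\{Mw>\la\}|\,d\la-\la_{i+1}|I\setminus F_I|\ge\Big(\frac L2-2\Big)w(I\setminus F_I).
$$
Hence $v(F_I)\ge Lw(I)/3$. If an interval $J$ contains $x\in F_I$, then the localized weak type of $M$ gives $|J\cap\{Mw>\la\}|\le C|J|Mw(x)/\la$ for $\la>2Mw(x)$. Integrating up to $\la_{i+1}$ we find that $Mv\le CL\,Mw$ on $F_I$. Now
$$
R-r\le2\sum_\ell|Tf_\ell|+2(|Tg_I|+e_I).
$$
So \eqref{weak} for $v$, together with \eqref{small}, gives
$$
v\{R-r>1/t\}\le CL^2t\,c_I\le CL^2t\,\theta w(I)\le Lw(I)/6 .
$$
The rest of $F_I$ has $v$-measure at least $Lw(I)/6$, and so has $w$-measure at least $\theta w(I)$.
\end{proof}

Whether or not $c_I\le\theta w(I)$, Theorem \ref{MI} and the inequality $V(R)\ge V(r)$ now give
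\begin{equation}\label{step}
w\big(F_I\cap\{R>1+1/t\}\big)+\int_{I\setminus F_I}V(R)\,w\le V(r)w(I)+(\ga t+C)c_I .
\end{equation}

\subsection{Bellman induction}
Let $S=\sum_I\1_IU_I$ and $S_I=\sum_{I'\supsetneq I}U_{I'}$. Call $r>0$ \emph{admissible} for $I$ if there is $z\in\mathbb C$ with $|z|\le r/2$ and $|S_I-z|\le r/2$ on $I$. We claim that for admissible $r$, with the constant of \eqref{step},
\begin{equation}\label{ind}
w\big(I\cap\{|S|>1+1/t\}\big)\le V(r)w(I)+(\ga t+C)\sum_{I'\subseteq I}c_{I'} .
\end{equation}
As $w$ is bounded, we can use downward induction on the level. The claim is trivial if $r\ge1$. Otherwise choose $\zeta$ with $\zeta z\ge0$, and put $D=(\re\zeta U_I)_++q(|U_I|)$. The triangle inequality and the expansion of $|z+U_I|^2$ give $|z+U_I|\le r/2+D$. In particular $|S|\le R$ on $F_I$.

Let $J$ be a child and $y\in J$. By \eqref{osc}, the values of $S_J$ on $J$ lie within $r/2+e_I(y)$ of $z+U_I(y)$. Moving this center toward $0$ by at most $D(y)/2$, we see that $R(y)$ is admissible for $J$. Choose $y$ so that $V(R(y))w(J)\le\int_JV(R)w$. Then \eqref{ind} for the children and \eqref{step} give \eqref{ind} for $I$.

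On a sufficiently low level all $S_I$ vanish, and the intervals have finite total mass. Summing \eqref{ind} over them and letting $r\to0$, we get $w\{|S|>1+1/t\}\le(\ga t+C)Q\|f\|_{L^1(w)}$. Finally,
$$
Tf=S+T\Big(f_0+\sum g_I\Big)+\sum\1_{I^c}U_I .
$$
By \eqref{LOP}, \eqref{f0} and \eqref{tail}, each of the last two terms exceeds $1/t$ in modulus on a set of $w$-measure at most $CQ\|f\|_{L^1(w)}$. Since $(1+3/t)(\ga t+C)=\ga t+O(1)$, we have obtained the following.

\begin{thm}\label{upper}
With $t$ as in \eqref{t}, $\|T\|_{L^1(w)\to L^{1,\infty}(w)}\le(\ga t+C)Q$. That is, the estimates from above in \eqref{mainH} and \eqref{mainD} hold.
\end{thm}

\noindent{\bf Remark.} The two cases differ in the width $\Delta$ of the layers in Theorem \ref{precise}. The Hilbert transform needs about $t$ times as many layers, and this produces the term $\log\log Q$. In Section \ref{remod} we will see that a fixed proportion of them really contribute.

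\section{Martingales. The estimate from below}\label{mart}

\subsection{Amplification of one cell}
Let $1\le\tau\le Q$. A \emph{cell} consists of real functions $W,m,\f,\xi$ on a probability space such that
\begin{equation}\label{cell}
\begin{gathered}
0\le W\le C_0,\qquad\E W=1,\qquad m\ge1,\qquad\f W=0,\\
\beta:=\E|\f|\ge\frac1{C_0Q},\qquad\E\xi^2\le C_0\beta,\qquad\E(W\xi)\ge\tau\,\E(m|\f|).
\end{gathered}
\end{equation}
Take independent copies $\omega_1,\omega_2,\dots$ of the variable, and put $W_j=W(\omega_1)\cdots W(\omega_j)$, $W_0=1$.

\begin{lm}\label{amp}
There are $n\le CQ/\tau$ and indicator functions $\chi_j(\omega_1,\dots,\omega_{j-1})$ such that
$$
f=\sum_{j=1}^n\chi_j\f(\omega_j),\quad g=\sum_{j=1}^n\chi_j\xi(\omega_j),\quad
w=W_n+\frac1Q\sum_{j=1}^nW_{j-1}m(\omega_j)\1_{\{W(\omega_j)=0\}}
$$
satisfy $\E(w\1_{\{g>1\}})\ge Q(\tau-C)\,\E(|f|w)$. The constants depend only on $C_0$.
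\end{lm}

\begin{proof}
Let $\PP'$ be the probability under which the $\omega_j$ are independent with density $W$. Put $\mu=\E(W\xi)$ and $\mu_2=\E(W\xi^2)$. Then $\mu\ge\tau\beta$ and $\mu_2/\mu\le C/\tau$. Let $\sigma$ be the first $j$ with $\Sigma_j:=\xi(\omega_1)+\dots+\xi(\omega_j)>1$. Take $n=\lceil2/\mu\rceil$ and $\chi_j=\1_{\{\sigma\ge j,\ W_{j-1}>0\}}$. By Chebyshev's inequality,
$$
\E(w\1_{\{g>1\}})\ge\PP'\{\sigma\le n\}\ge\PP'\{\Sigma_n>1\}\ge1-2\mu_2/\mu\ge1-C/\tau .
$$
Lorden's inequality \cite[Theorem 1]{Lo} says that a random walk with mean step $\mu>0$ and second moment $\mu_2$ overshoots any positive level by at most $\mu_2/\mu$ on average. With Wald's identity it gives $\mu\,\E'\sigma\le1+C/\tau$. Therefore
$$
\E(|f|w)=\frac{\E(m|\f|)}Q\sum_{j=1}^n\PP'\{\sigma\ge j\}\le\frac{\mu\,\E'\sigma}{\tau Q}\le\frac{1+C/\tau}{\tau Q}.\qedhere
$$
\end{proof}

\subsection{The dyadic cell}
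Again $\ga=4/(8-e)$. Call a dyadic step function $W$ on $I_0$ \emph{stopped} if its values lie in $\{0\}\cup(1,2]$ and it is constant on every dyadic interval where its average exceeds $1$. Such functions exist with any mean $x\in[0,1]$: for $x>0$ take $2^kx\1_{[0,2^{-k})}$ with $2^kx\in(1,2]$. For $0\le x\le1$ put
$$
\B(x,y)=\sup|\{W=0,\ y+TW\ge0\}|,
$$
the supremum being taken over stopped $W$ of mean $x$ and transforms $T$ with $\eps_J=\pm1$.

\begin{lm}\label{Blow}
For $\tau\ge0$ we have $\B(1,-\tau)\ge\frac18e^{-\tau/\ga}$.
\end{lm}

\begin{proof}
Placing two examples on the two halves of $I_0$ shows that $\B$ is midpoint concave on segments of slope $\pm1$. Being bounded, it is concave on them. Placing the constant $x+d$ on one half shows that
$$
\B(x,y)\ge\tfrac12\B(x-d,y+d)\quad\text{if }0<d\le x,\ x+d>1 .
$$
We also have the obstacle condition $\B(0,y)=1$ for $y\ge0$. Let $b(y)=\B(\ga,y)$. These properties give $b(y)\ge1/2$ for $y\ge0$, and
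\begin{equation}\label{B1}
\B(1,y)\ge\tfrac12\B(\ga/2,\,y+1-\ga/2)\ge\tfrac14b(y+1).
\end{equation}
Let $0<2\delta<1-\ga$. Use concavity with slope $1$ over $0\le x\le\ga+\delta$, then with slope $-1$ over $\ga\le x\le1$, and then use \eqref{B1}. The result is
$$
b(y)\ge\frac\ga{\ga+\delta}\Big[\Big(1-\frac\delta{1-\ga}\Big)b(y+2\delta)+\frac\delta{4(1-\ga)}\,b(y+2\delta+\ga)\Big].
$$
If $e^{\la y}$ is substituted for $b$, the right side becomes $e^{\la y}(1+\delta\rho(\la)+O(\delta^2))$, where
$$
\rho(\la)=2\la-\frac1\ga-\frac{1-e^{\la\ga}/4}{1-\ga}.
$$
This function increases, and $\rho(1/\ga)=0$ because $1-\ga=\ga(1-e/4)$. Take $\la>1/\ga$, and then $\delta$ small. The inequality $b(y)\ge\frac12e^{\la(y-1)}$, true on $[0,1]$, now spreads to all $y\le1$ in steps of length $2\delta$. Let $\la\to1/\ga$ and apply \eqref{B1}.
\end{proof}

Take $\tau=\ga\log Q$. The lemma gives a stopped function of mean $1$ and a transform for which $E=\{W=0,\ TW\ge\tau\}$ has measure at least $1/(9Q)$. Put a copy of this example on each half of $I_0$, reversing all signs $\eps_J$ on the right half, and keep the names $W,T$. Let $\f$ be $1$ on the left copy of $E$, $-1$ on the right copy, and $0$ elsewhere. Since $T$ is a self-adjoint contraction in $L^2$, \eqref{cell} holds with $m=1$ and $\xi=T\f$.

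All these functions depend on finitely many binary digits, say $k$. Identify $\omega_j$ with the $j$-th group of $k$ digits. As $\f$ has mean zero, the function $g$ of Lemma \ref{amp} is a martingale transform of $f$. Consider a dyadic interval of generation between $(j-1)k$ and $jk$, $j\le n$. If $W_{j-1}=0$ there, then $w$ is constant on it. Otherwise the average of $w$ is at most $W_{j-1}\big(X(1+n/Q)+1/Q\big)$, where $X$ is the average of $W(\omega_j)$. Since $W$ is stopped, $X\le\max(1,W(\omega_j))$ at each point of the interval. Hence
$$
Mw\le\Big(1+\frac{n+1}Q\Big)\max_{j\le n}W_j\le(Q+n+1)\,w .
$$
So $\cN_{dyad}(Q+CQ/\log Q)\ge Q(\ga\log Q-C)$. Changing $Q$ by $O(Q/\log Q)$ changes the right side by $O(Q)$. Together with Theorem \ref{upper} this proves

\begin{thm}
$\cN_{dyad}(Q)=\frac4{8-e}\,Q\log Q+O(Q)$. The same is true if only $\eps_J=\pm1$ are allowed.
\end{thm}

\section{Remodeling. The Hilbert transform and other singular integrals}\label{remod}

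\subsection{Separation of frequencies}
Let $T$ be a Fourier multiplier on $\R^d$ whose symbol $\mathfrak m$ is homogeneous of degree $0$ and continuous off the origin. Let $\T=\R/\mathbb Z$. On $(\T^d)^D$ let $\cT$ multiply the character with frequency $(n_1,\dots,n_D)$ by $\mathfrak m(n_k)$, where $n_k$ is the last nonzero entry, and let $\cT1=0$. For integers $N_1,\dots,N_D$ write $u^N(x)=u(N_1x,\dots,N_Dx)$, $x\in\R^d$.

\begin{lm}\label{transfer}
Let $w>0$ be a step function on $(\T^d)^D$, and let $0\ne f\in L^2$. If $N_1$ and all the ratios $N_{k+1}/N_k$ tend to infinity, then
$$
\liminf\|T\|_{L^1(w^N)\to L^{1,\infty}(w^N)}\ge\frac{\E(w\1_{\{|\cT f|>1\}})}{\E(|f|w)},
$$
provided $\E f=0$.
\end{lm}

\begin{proof}
Since $w$ is bounded, approximation in $L^2$ reduces the matter to a trigonometric polynomial $f$ of mean zero. Each frequency of $f^N$ has the form $N_k(n_k+o(1))$, with $n_k$ the last nonzero entry. By Plancherel's theorem,
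$$
\big\|T(\1_{[0,1]^d}f^N)-\1_{[0,1]^d}(\cT f)^N\big\|_2\to0 .
$$
By Weyl's criterion, the distribution of $(N_1x,\dots,N_Dx)$, $x\in[0,1]^d$, tends to the Haar measure. Test $T$ on $\1_{[0,1]^d}f^N$ at a height $s<1$, and let $s\to1$.
\end{proof}

Suppose a cell lives on a torus, $\E\f=0$ and $\xi=\re\cT\f$. Then in Lemma \ref{amp} we have $\E f=0$ and $g=\re\cT f$. So for suitable $N$ the weak norm of $T$ with the weight $w^N$ is at least $Q(\tau-C)$. It remains to build cells and to estimate $[w^N]_{A_1}$.

\subsection{The cell for the Hilbert transform}
Here $\mathfrak m=-i\pi\operatorname{sgn}$. Put
$$
\tau=\log Q+\log\log Q,\qquad\ell=\lfloor\tau\rfloor,\qquad a=\frac\ell{\ell-1},\qquad G=\Big(-\frac1{2\ell},\frac1{2\ell}\Big)\subset\T .
$$
Denote the torus variables by $\vartheta_1,\vartheta_2,\dots$, and let
$$
S_k=\{\vartheta_1,\dots,\vartheta_k\notin G\},\qquad G_k=S_{k-1}\setminus S_k,\qquad X_k=a^k\1_{S_k},\qquad Y_k=\cT X_k,
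$$
with $X_0=1$. We need the distribution of $Y_k$ off $S_k$. It is given by a version of the Stein--Weiss formula \cite{SW}, which we now derive.

For $Z_j=\pi X_j+iY_j$ we have $Z_j-Z_{j-1}=X_{j-1}\,u(\vartheta_j)$, where $u$ is the boundary value of the analytic function in the disc which vanishes at $0$ and has real part $\pi(a\1_{G^c}-1)$ on the circle. In particular, $Y_j=Y_k$ off $S_k$ for $j\ge k$. For $s>0$ the entire function $\Psi(z)=\exp(is\exp(iz/a^k))$ is bounded in the strip $0\le\re z\le\pi a^k$. For $j\le k$ this strip contains the values of the analytic extension of $Z_j$ in $\vartheta_j$. The mean value property, applied in $\vartheta_k,\dots,\vartheta_1$ in turn, gives $\E\Psi(Z_k)=\Psi(\pi)$.

Now $\Phi_k=\exp(iZ_k/a^k)$ is real. It is negative on $S_k$ and equals $\exp(-Y_k/a^k)$ off $S_k$. We have just computed its characteristic function: $\Phi_k$ has the Cauchy law with center $\cos(\pi/a^k)$ and scale $\sin(\pi/a^k)$. Since $(a-1)\tau\ge1$, for $k\ge2$ we get
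$$
\PP\big(G_k\cap\{Y_k<-\tau a^k\}\big)=\PP\{\Phi_k>e^\tau\}-\PP\{\Phi_{k-1}>e^{a\tau}\}
\ge\frac{e^{-\tau}}\pi\Big(\sin\frac\pi{a^k}-\frac1e-Ce^{-\tau}\Big).
$$
If $\ell/2\le k\le\ell$, then $3/2\le a^k\le3$, and the right side is at least $e^{-\tau}/10$.

The cell lives on $\T^\ell$. Let $W=X_\ell$. Let $m=a^k$ on $G_k$ and $m=1$ on $S_\ell$. Put
$$
\f=-\operatorname{sgn}(Y_\ell)\,\1_{\{W=0,\ |Y_\ell|>\tau m\}},\qquad\xi=\cT\f .
$$
The functions $W,m$ are even and $Y_\ell$ is odd, so $\E\f=0$. Further, $\E\xi^2\le\pi^2\beta$ and $\E(W\xi)=-\E(\f Y_\ell)\ge\tau\,\E(m|\f|)$. The sets $G_k$ are disjoint, so
$$
\beta\ge\frac{\ell e^{-\tau}}{20}\ge\frac1{20Q}.
$$
Thus \eqref{cell} holds. It is the factor $\ell$ here that allows the term $\log\log Q$ in $\tau$.

\subsection{The $A_1$ characteristic}
The weight of Lemma \ref{amp} lives on $\T^D$, $D=n\ell$. It equals $a^k/Q$ on $G_k$, $1\le k\le D$, and $a^D$ on $S_D$. Take all $N_{k+1}/N_k$ to be multiples of $2\ell^2$, and keep the names $S_k,G_k$ for the corresponding subsets of $\R$. Call the intervals $[j/N_k,(j+1)/N_k]$ the $k$-periods. Up to endpoints, $S_k$ is a union of $(k+1)$-periods. On each of them the functions $\1_G(N_jx)$, $j>k$, are independent. So the average of $w^N$ over any $(k+1)$-period is at most
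$$
a^k\Big(1+\frac{(D-k)a}{\ell Q}\Big)\le\Lambda a^k,\qquad\Lambda=1+\frac{2n}Q .
$$

Let $x\in G_k$, $k\le D-2$, and let $J$ be an interval with endpoint $x$. It consists of a piece outside $S_k$, where $w^N\le a^k$, of some whole $(k+1)$-periods, and of a piece $J'$ which starts at an end of a $(k+1)$-period. If $|J'|\le1/(2\ell N_{k+1})$, then $J'$ lies outside $S_{k+1}$, and $w^N\le a^{k+1}$ there. Otherwise $J'$ is covered by $(k+2)$-periods of total length at most $|J'|+1/N_{k+2}\le a|J'|$. In both cases
$$
Mw^N(x)\le\Lambda a^{k+2}=\Lambda a^2Q\,w^N(x).
$$
On $S_{D-2}$ the same bound for $Mw^N/w^N$ follows from $w^N\le a^D$. Since $n\le CQ/\tau$, we get $[w^N]_{A_1}\le Q(1+C/\tau)$. Therefore
$$
\cN_H(Q+CQ/\log Q)\ge Q(\log Q+\log\log Q-C).
$$
Adjusting $Q$ as before and using Theorem \ref{upper}, we arrive at

\begin{thm}
$\cN_H(Q)=Q\log Q+Q\log\log Q+O(Q)$.
\end{thm}

\subsection{General homogeneous kernels}
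If only the order of growth is wanted, a much simpler cell is enough. In $\R^d$ we define $M$ with cubes, and the constants may now depend on the operator.

\begin{thm}
Let $T$ be the principal value convolution with $\Omega(x/|x|)|x|^{-d}$, where $\Omega\in C^1(S^{d-1})$ has mean zero and is not identically zero. Then $\cN_T(Q)\asymp Q\log Q$ as $Q\to\infty$.
\end{thm}

\begin{proof}
The estimate from above is \eqref{LOP}. After multiplication by a constant, $\re\Omega\ge1$ on a spherical cap. Let $\Gamma$ be the cone over a smaller concentric cap, and let $\rho=Q^{-1/d}$. For a large $C$, cover $\Gamma\cap\{C\rho\le|x|\le1/5\}$ by finitely many dyadic cubes which meet it. If they are small enough, their union $S$ lies in $\{2\rho<|x|<1/4\}$, and $x-y$ points into the larger cap whenever $x\in S$ and $|y|<\rho$. On $\T^d=[-\frac12,\frac12)^d$ put
$$
W=\1_S/|S|,\qquad m=1,\qquad\f=\1_{B(0,\rho)}-\1_{B(x_1,\rho)},\qquad\xi=\re\cT\f,
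$$
where $|x_1|=1/3$. Then $|S|\asymp1$, $\beta\asymp1/Q$ and $\E\xi^2\le C\beta$. The function $\cT\f$ is the periodization of $T\f$, and $|T\f(x)|\le C\beta|x|^{-d-1}$ for $|x|\ge1/2$. Hence $\xi(x)\ge c\beta|x|^{-d}-C\beta$ on $S$. So \eqref{cell} holds with $\tau=c\log Q$.

Take the ratios $N_{k+1}/N_k$ to be large powers of $2$, and let $S_k=\{x:N_1x,\dots,N_kx\in S+\mathbb Z^d\}$. This set is a union of cubes of the grid $N_{k+1}^{-1}(\mathbb Z^d+[-\frac12,\frac12)^d)$, up to a shift of that grid by half a step in each coordinate. To avoid the shift we translate the cell by $(\frac12,\dots,\frac12)$. Then $S\subset[\frac14,\frac34]^d$, and $S_k$ is a union of cubes of the grid $N_{k+1}^{-1}(\mathbb Z^d+[0,1)^d)$. The average of $w^N$ over any cube of this grid is at most $(1+n/Q)|S|^{-k}$, and $S_{k+1}$ stays at distance at least $1/(4N_{k+1})$ from their boundaries.

Let $x\in S_{k-1}\setminus S_k$, $k<n$, so that $w^N(x)=|S|^{1-k}/Q$. A cube containing $x$ either misses $S_{k+1}$, or is covered by grid cubes of comparable total volume. In both cases its average is at most $C|S|^{-k}$. On $S_{n-1}$ we use $w^N\le|S|^{-n}$. Thus $[w^N]_{A_1}\le CQ$, and Lemmas \ref{amp} and \ref{transfer} give $\cN_T(CQ)\ge cQ\log Q$.
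\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{Bu} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{DLR} C. Domingo-Salazar, M. Lacey, G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. 48 (2016), 63--73.

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{IV} P. Ivanisvili, A. Volberg, \emph{Martingale transform and square function: some weak and restricted weak sharp weighted estimates}, arXiv:1711.10578.

\bibitem{L} M. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

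\bibitem{LNO} A. K. Lerner, F. Nazarov, S. Ombrosi, \emph{On the sharp upper bound related to the weak Muckenhoupt--Wheeden conjecture}, Anal. PDE 13 (2020), 1939--1954.

\bibitem{LOP} A. K. Lerner, S. Ombrosi, C. P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. 16 (2009), 149--156.

\bibitem{Lo} G. Lorden, \emph{On excess over the boundary}, Ann. Math. Statist. 41 (1970), 520--527.

\bibitem{NRVV} F. Nazarov, A. Reznikov, V. Vasyunin, A. Volberg, \emph{A Bellman function counterexample to the $A_1$ conjecture: the blow-up of the weak norm estimates of weighted singular operators}, arXiv:1506.04710.

\bibitem{NRVV2} F. Nazarov, A. Reznikov, V. Vasyunin, A. Volberg, \emph{On weak weighted estimates of the martingale transform and a dyadic shift}, Anal. PDE 11 (2018), 2089--2109.

\bibitem{O1} A. Os\c ekowski, \emph{Explicit counterexamples to the weak Muckenhoupt--Wheeden conjecture}, Math. Z. (2021).

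\bibitem{O2} A. Os\c ekowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem{R} M. C. Reguera, \emph{On Muckenhoupt--Wheeden conjecture}, Adv. Math. 227 (2011), 1436--1450.

\bibitem{RT} M. C. Reguera, C. Thiele, \emph{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. 19 (2012), 1--7.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. 8 (1959), 263--284.

\bibitem{SNW} E. M. Stein, N. J. Weiss, \emph{On the convergence of Poisson integrals}, Trans. Amer. Math. Soc. 140 (1969), 35--54.

\end{thebibliography}

\end{document}
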